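# A short proof of the Cattabriga–Mulazzani bound for the complexity of graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cattabriga–Mulazzani upper bound for the Matveev complexity of closed orientable graph manifolds. In each circle bundle we take the preimage of a trivalent graph together with one horizontal disc. Each trivalent vertex costs three true vertices and contributes ±1/2, at our choice, to the Euler number. Each remaining unit of Euler number costs one true vertex.

## 1. The theorem and what is new

We work in the PL category. A polyhedron is *simple* if the link of each point is a circle, a circle with a diameter, or the complete graph $K_4$. Points with link $K_4$ are *true vertices*. Suppose that a closed 3-manifold $M$ contains a simple polyhedron with $k$ true vertices whose complement is an open ball. Then, by definition, its complexity [Ma] satisfies $c(M)\le k$.

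### Graph manifolds

Let $F$ be a compact connected surface, orientable or not, with $n\ge1$ boundary circles and $\chi(F)=2-h-n$. Remove an open disc $D_0$ from its interior. Over $F\setminus D_0$ take the circle bundle with oriented total space, and fix a section $\sigma$. Each boundary torus gets a positive homology basis $(\mu,\lambda)$, where $\mu$ lies in $\sigma$ and $\lambda$ is a fibre. For $b\in\mathbb Z$, filling the torus over $\partial D_0$ along $\mu+b\lambda$ gives a circle bundle
$$\pi\colon X(F,b)\to F.$$
Filling $r$ further tori along slopes $p_k\mu+q_k\lambda$, with $0<q_k<p_k$, gives a *Seifert piece* with $d=n-r$ boundary tori. Put
$$t=n+2h-2=d+r+2h-2 .$$

Let $G=(V,E)$ be a finite connected digraph with $E\neq\emptyset$. Loops and multiple edges are allowed. Each vertex $i$ carries a Seifert piece, with $d_i$ equal to the degree of $i$ and with $t_i\ge0$. (All the pieces allowed in [CM] have $t_i\ge 1$.) Each edge $e$ carries a *normalized* integer matrix
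$$A_e=\pm\begin{pmatrix}\alpha_e&\beta_e\\ \gamma_e&\delta_e\end{pmatrix},\qquad \det A_e=-1,\qquad 0\le\alpha_e,\delta_e<\beta_e .$$
The graph manifold $M$ is obtained by gluing, for each edge $e$, a torus at its tail to a torus at its head by $A_e$.

Let $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $E'=\{e: A_e=\pm H\}$ and $E''=E\setminus E'$. Given a spanning tree $T\subseteq E$, a *weighting* assigns integers to the two ends of each edge as follows.

| Edge in | Allowed weights (tail, head) | Labels in [CM] |
|---|---|---|
| $E''$ | $(1,-1)$ | none |
| $E'\cap T$ | $(1,1),\ (-1,-1)$ | $+,\ -$ |
| $E'\setminus T$ | $(2,1),\ (1,2),\ (1,-1),\ (-1,1),\ (-1,-2),\ (-2,-1)$ | $++,\ +,\ +-,\ -+,\ -,\ --$ |

Let $W_i^+$ be the sum of the positive weights at $i$, and let $-W_i^-$ be the sum of the negative ones. Set
$$I_i=[\,1-h_i-r_i-W_i^-,\ \ h_i-1+W_i^+\,].$$
Finally, let $S(p/q)$ be the sum of the partial quotients in the continued fraction of $p/q>0$.

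**Theorem** (Cattabriga–Mulazzani). *For every spanning tree $T$ and every weighting,*
$$
\begin{aligned}
c(M)\le{}&5(|E|-|V|+1)+|E'\setminus T|+\sum_{e\in E''}\big(S(\beta_e/\delta_e)-1\big)\\
&+\sum_{i\in V}\Big(3t_i+\sum_{k=1}^{r_i}\big(S(p_{ik}/q_{ik})-2\big)+\operatorname{dist}(b_i,I_i)\Big).
\end{aligned}
$$

In the notation of [CM], a weighting is a pair $(\psi,\psi')$, and
$$W_i^\pm=d_i^\pm+d^\pm_{i,\psi,T}+d^\pm_{i,\psi',T},\qquad \operatorname{dist}(b_i,I_i)=f_{m_i,M_i}(b_i),\qquad \min_T|E'\setminus T|=\Phi(G).$$
Minimizing over the trees that attain $\Phi(G)$, and over their weightings, gives exactly the main theorem [CM, Theorem 3]. Theorems 1 and 2 of [CM] are the cases $E'=\emptyset$ and $\Phi(G)=0$. We make no claim about sharpness.

### Previous work

Martelli and Petronio [MP1, MP2] developed the method of gluing skeleta along theta graphs. Their bricks include a solid torus, a thickened torus, and a pair of pants times a circle. These suffice to build all graph manifolds. Using an Euler number for marked boundaries, they obtained the corresponding bound for closed Seifert manifolds. Fominykh and Wiest [FW] treated Seifert manifolds with boundary, using preimages of graphs in the base.

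The only proof of the full theorem that I know is the one in [CM], which adapts [CMMN]. It starts with a non-simple polyhedron made from a section, vertical annuli, and $|b|+1$ auxiliary tori with their meridian discs. This is made simple by choosing shifts, which leaves $|b|+2$ complementary balls. One face is then deleted from each auxiliary torus. The count depends on an analysis, by figures and by cases on $b$, of the shifts and of the faces that can be deleted.

### What is new

The contribution is the proof, and chiefly the construction in Lemma 1. It produces at once a simple polyhedron with one complementary ball and the required number of true vertices. The optimization in [CM] becomes the single linear equation (1).

There are no auxiliary tori, shifts or deleted faces. Unlike an assembly of bricks, the construction needs no decomposition of the base into pairs of pants and no separate blocks or self-gluings for handles and cross-caps. The thickened-torus and pair-of-pants bricks are special cases of it.

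Lemmas 2 and 3 are known in substance [MP1, MP2, FW, CM], and we prove them in full. Beyond elementary PL topology, no result is quoted. The local contribution $\pm\frac12$ is a counterpart, for spines, of the description of the Euler class by cyclic orders of triples in triangulated circle bundles; see [Mn].

## 2. Theta graphs and skeleta

A *theta graph* in a torus is an embedded graph with two vertices and three edges joining them, whose complement is a disc. Its *type* is the set of homology classes of its three cycles. The type has the form
$$[u,v]=\{\pm u,\pm v,\pm(u+v)\}$$
for a homology basis $u,v$. Theta graphs of the same type are isotopic. Indeed, each presents the torus as a hexagon with opposite sides identified, so they differ by a homeomorphism acting trivially on homology.

Call the types $[u,v]$ and $[u,-v]$ *adjacent*, and let $\rho$ be the resulting path distance on types. It is invariant under $\mathrm{GL}_2(\mathbb Z)$. Given a basis $(\mu,\lambda)$ and $x\in\mathbb Z+\frac12$, put
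$$\Delta(x)=[\mu+(x-\tfrac12)\lambda,\ \lambda],\qquad \Delta_\pm=\Delta(\pm\tfrac12)=[\mu,\pm\lambda].$$
Then $\Delta(x)$ is adjacent to $\Delta(x+1)$, and $H$ fixes both $\Delta_+$ and $\Delta_-$.

Let $N$ be a compact connected 3-manifold whose boundary is a possibly empty union of tori. A *skeleton* of $N$ is a polyhedron $P\subset N$ such that:

- $P$ is simple in the interior of $N$ and is a product in a collar of $\partial N$;
- $P$ meets each boundary torus in a theta graph;
- cutting $N$ along $P$, that is, removing an open regular neighbourhood of $P$, leaves a ball.

If $N$ is closed, then $c(N)$ is at most the number of true vertices of any skeleton.

## 3. A skeleton for a circle bundle

**Lemma 1.** *Suppose $t=n+2h-2\ge0$, and let $x_1,\dots,x_n\in\mathbb Z+\frac12$. Then $X(F,b)$ has a skeleton with boundary types $\Delta(x_1),\dots,\Delta(x_n)$ and with*
$$3t+\max\Big(0,\ \Big|b+\sum_a x_a\Big|-\frac t2\Big)$$
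*true vertices.*

*Proof.* Take an interior point of $F$, with $h$ loops and one arc to each boundary circle, that together cut $F$ into a disc. This point has valence $n+2h=t+2$. Expand it into a tree with $t$ trivalent vertices. (If $t=0$, the graph is just an arc.) We obtain a graph $\Gamma$ that cuts $F$ into a disc $D$, and we may assume that $D_0$ lies inside $D$. The skeleton will be
$$P=\pi^{-1}(\Gamma)\cup s(D),$$
for a suitable section $s$ over the cut-open disc $D$.

*Heights.* Over $F\setminus D_0$ each fibre is identified with $\mathbb R/\mathbb Z$ up to sign, with $\sigma$ at height $0$. A local orientation of $F$ fixes the sign, because the total space is oriented. The *rise* of a lift of an arc of $\partial D$ is its net change of height, a real number. To compute it, orient the adjacent part of $D$ and use this orientation both to direct the arc and to fix the sign of heights. The opposite orientation reverses both, so the rise is well defined.

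As a lift of a boundary circle of the annulus $D\setminus D_0$, the meridian $\mu+b\lambda$ has rise $b$. A closed lift of $\partial D$ with rise $-b$ can therefore be joined to this meridian by a section over the annulus. Adding the meridian disc gives a section $s$ over $D$.

So it suffices to construct a lift of $\partial D$ with rise $-b$. Note that $\partial D$ runs once around each circle of $\partial F$, twice along each edge of $\Gamma$, and three times through each trivalent vertex.

*(i) Boundary circles.* Over the $a$-th circle of $\partial F$ take a straight lift of rise $x_a$. Its ends are antipodal points of the fibre over the endpoint of $\Gamma$. Together with this fibre, the lift forms a theta graph with cycles $\lambda$ and $\mu+(x_a\pm\frac12)\lambda$. Its type is $\Delta(x_a)$.

*(ii) Trivalent vertices.* At each such vertex choose a local orientation and a sign $\varepsilon=\pm1$. In each of the three sectors, $\partial D$ comes in along one edge and goes out along another. Number the sectors by $j\in\mathbb Z/3$ so that the outgoing edge of sector $j$ is the incoming edge of sector $j-1$.

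Parametrize a short arc of $\partial D$ in sector $j$ by the signed distance $\tau\in[-\frac1{12},\frac1{12}]$ from the vertex, and lift it to height
$$\varepsilon\,(j/3+\tau).$$
At distance $\tau\ge0$ along any of the three edges, the two heights differ by $\varepsilon(\frac13+2\tau)$. So the two lifts are disjoint, and they end at antipodal points. The three arcs have total rise $3\cdot\varepsilon/6=\varepsilon/2$.

*(iii) Edges.* Over the rest of each edge we need two lifts, whose endpoints are prescribed and antipodal at both ends. Choose one lift arbitrarily and take the other antipodal to it. Their rises cancel, because with a common local orientation the two sides of the edge are traversed in opposite directions.

Finally, on one edge, add $k\in\mathbb Z$ full turns at constant speed to one of the two lifts. This adds $k$ to the rise and makes the two lifts cross transversally $|k|$ times.

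The total rise is $-b$ precisely when
$$b+\sum_a x_a+\frac12(\varepsilon_1+\dots+\varepsilon_t)+k=0.\tag{1}$$
The term $\frac12(\varepsilon_1+\dots+\varepsilon_t)$ takes all the values $-\frac t2,-\frac t2+1,\dots,\frac t2$. Also $b+\sum x_a\in\frac t2+\mathbb Z$, since $n\equiv t \pmod 2$. Hence (1) has a solution with
$$|k|=\max\Big(0,\ \Big|b+\sum_a x_a\Big|-\frac t2\Big).$$
This defines $s$ and $P$.

*Verification.* The polyhedron $\pi^{-1}(\Gamma)$ consists of vertical walls meeting in threes along $t$ fibres. The disc $s(D)$ is attached to the walls along ordinary triple lines, except at two kinds of points.

- On each of the $t$ fibres, the three sectors arrive at three distinct heights. At each of these $3t$ points one sheet joins two of the three walls, so the link is $K_4$.
- At each of the $|k|$ crossings, two sheets are attached to opposite sides of a wall along transverse arcs. Again the link is $K_4$.

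Thus $P$ is simple in the interior and has $3t+|k|$ true vertices. Cutting $X(F,b)$ along the walls gives $D\times S^1$. Cutting this along the section $s(D)$ gives a ball. ∎

## 4. Two standard lemmas

The *cost* of an operation on manifolds with skeleta is the number of true vertices that we add to obtain a skeleton of the result.

**Lemma 2.** *Suppose that two boundary tori are glued, and that their types are at distance $\rho$ after the identification.*

*(a) If the tori belong to different manifolds, the gluing can be done at cost $\rho$.*

*(b) If they belong to the same manifold, it can be done at cost $5+\max(1,\rho)$.*

*Moreover:*

*(c) A boundary torus of type $\Theta$ can be Dehn filled along $2u+v$ at cost $\rho(\Theta,[u,v])$, for any basis $u,v$.*

*Proof.* (a) If $\rho=0$, match the theta graphs by an isotopy and take the union of the skeleta. No true vertex is created. The two balls are glued along a disc, so they form a ball.

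Now apply Lemma 1 to an annulus, with $b=0$ and $x_1=x_2=\frac12$. The bases at the two ends are $(\mu,\lambda)$ and $(-\mu,\lambda)$. We get a skeleton of a thickened torus with one true vertex and with boundary types $[\mu,\lambda]$ and $[\mu,-\lambda]$. Attaching it as a collar changes a boundary type to any adjacent type at cost 1. Doing this $\rho$ times proves (a).

(b) After attaching $\max(1,\rho)-1$ collars, we may assume that both types lie in $\{[u,v],[u,-v]\}$ for some basis $u,v$. In the flat torus take the wedge of two straight circles in the classes $u$ and $v$, and its translate by $(u+v)/2$. The two wedges cross at two points. Splitting the four-valent vertex of a wedge gives a theta graph of type $[u,v]$ or $[u,-v]$, as we choose.

We may therefore assume that our two theta graphs cross at two points. Glue, and add the gluing torus to the skeleton. The complementary ball is unchanged. There are six new true vertices: the two crossings and the four vertices of the theta graphs.

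(c) In the solid torus $D^2\times[0,1]/(z,1)\sim(-z,0)$, take the Möbius band $[-1,1]\times[0,1]$ and the half-disc $\{\operatorname{Im}z\ge0\}\times\{\frac12\}$. Their union has no true vertex. Cutting along the band gives a solid torus in which the half-disc is a meridian disc, so the union is a skeleton.

The cycles of its theta graph wind $1$, $1$ and $2$ times around the solid torus. Its type is thus $[u',v']$, where $u'$ and $v'$ have winding numbers $1$ and $-2$, and the meridian is $2u'+v'$. Glue by $u'\mapsto u$, $v'\mapsto v$ and apply (a). ∎

In the next lemma, vectors are written in the basis $(\mu,\lambda)$.

**Lemma 3.** *(a) If $p>q>0$ are coprime, there is a basis $u,v$ with $2u+v=(p,q)$ and $\rho([u,v],\Delta_+)\le S(p/q)-2$.*

*(b) If $A\ne\pm H$ is normalized, then $S(\beta/\delta)\ge2$ and $\rho(A\Delta_-,\Delta_+)\le S(\beta/\delta)-1$.*

*Proof.* A step of the subtractive Euclidean algorithm replaces $(p,q)$ by $(p-q,q)$ or $(p,q-p)$, and lowers $S(p/q)$ by 1. Each step is a linear map $L$ with $L\Delta_+=\Delta_-$. Hence, for every type $\Theta$,
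$$\rho(\Theta,\Delta_+)=\rho(L\Theta,\Delta_-)\le\rho(L\Theta,\Delta_+)+1.\tag{2}$$

(a) After $S(p/q)-2$ steps we reach $(2,1)$ or $(1,2)$. Pull back the standard basis by these steps, order it so that $2u+v=(p,q)$, and apply (2).

(b) If $\alpha\delta=0$, then $\beta\gamma=1$ and $A=\pm H$. So $0<\alpha,\delta<\beta$, which gives $S(\beta/\delta)\ge2$. Also $0<\beta\gamma=\alpha\delta+1\le\beta\delta$, so $0<\gamma\le\delta$. Therefore
$$u=(\alpha,\gamma),\qquad v=(\beta-\alpha,\delta-\gamma)$$
is a basis with nonnegative coordinates, and $A\Delta_-=[u,v]$.

Run the algorithm on $u+v=(\beta,\delta)$, applying each step to $u$ and $v$ too. Their coordinates stay nonnegative. Otherwise, up to symmetry, at some stage we would have $u_1+v_1>u_2+v_2$ and $u_1<u_2$. Then $v_1\ge v_2+2$, so $u_2v_1-u_1v_2\ge2$, which is impossible for a basis.

After $S(\beta/\delta)-1$ steps we have $u+v=(1,1)$, so $[u,v]$ has become $\Delta_+$. Now apply (2). ∎

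## 5. Proof of the theorem

**The pieces.** Fix a vertex of $G$ and drop its index. Let $n^+$ and $n^-$ be the numbers of edge ends at this vertex with positive and negative weight. The term $\max(0,\dots)$ in Lemma 1 is the distance from $b$ to the interval
$$J=\Big[-\sum x_a-\frac t2,\ \ -\sum x_a+\frac t2\Big].$$
Start with $x_a=-\frac12$ at the ends of positive weight. Put $x_a=\frac12$ at the ends of negative weight and at the $r$ tori to be filled. Since $t=n^++n^-+r+2h-2$, this gives
$$J=[\,1-h-r-n^-,\ \ h-1+n^+\,].$$

We allow two kinds of change.

- At each of the $W^+-n^+$ ends of weight $2$, we may replace $-\frac12$ by $-\frac32$. This translates $J$ by $+1$.
- At each of the $W^--n^-$ ends of weight $-2$, we may replace $\frac12$ by $\frac32$. This translates $J$ by $-1$.

The resulting translates cover all the integers in $I=[1-h-r-W^-,\,h-1+W^+]$. Choose a translate containing the point of $I$ nearest to $b$, and apply Lemma 1.

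The $r$ tori to be filled have type $\Delta_+$. Fill them using Lemmas 2(c) and 3(a). The Seifert piece now has a skeleton with at most
$$3t+\sum_{k=1}^r\big(S(p_k/q_k)-2\big)+\operatorname{dist}(b,I)\tag{3}$$
true vertices.

**The edges.** Let $x$ and $x'$ be the values chosen at the tail and head of an edge $e$, and put $\rho_e=\rho(A_e\Delta(x),\Delta(x'))$.

If $e\in E''$, then $(x,x')=(-\frac12,\frac12)$. Lemma 3(b) gives $\max(1,\rho_e)\le S(\beta_e/\delta_e)-1$.

If $e\in E'$, then at least one of $\Delta(x)$ and $\Delta(x')$ is $\Delta_+$ or $\Delta_-$, and so is fixed by $A_e=\pm H$. Hence $\rho_e=\rho(\Delta(x),\Delta(x'))\le|x-x'|$. By the table of weights, $|x-x'|=0$ if $e\in T$, and $|x-x'|\le1$ otherwise.

Glue first along the edges of $T$, using Lemma 2(a), and then along the other edges, using Lemma 2(b). The costs are at most:

| | $e\in T$ | $e\notin T$ |
|---|---|---|
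| $e\in E''$ | $S(\beta_e/\delta_e)-1$ | $5+\big(S(\beta_e/\delta_e)-1\big)$ |
| $e\in E'$ | $0$ | $5+1$ |

There are $|E|-|V|+1$ edges outside $T$, so the total cost is at most
$$5(|E|-|V|+1)+|E'\setminus T|+\sum_{e\in E''}\big(S(\beta_e/\delta_e)-1\big).$$
We have built a skeleton of the closed manifold $M$. Adding to this cost the numbers (3), one for each vertex of $G$, gives the stated bound. ∎

## References

[CM] A. Cattabriga, M. Mulazzani, *The complexity of orientable graph manifolds*, arXiv:1902.03881.

[CMMN] A. Cattabriga, S. Matveev, M. Mulazzani, T. Nasybullov, *On the complexity of non-orientable Seifert fibre spaces*, Indiana Univ. Math. J. 69 (2020), 421–451.

[FW] E. Fominykh, B. Wiest, *Upper bounds for the complexity of torus knot complements*, arXiv:1302.3863.

[Ma] S. Matveev, *Complexity theory of three-dimensional manifolds*, Acta Appl. Math. 19 (1990), 101–130.

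[Mn] N. Mnëv, *Minimal triangulations of circle bundles, circular permutations and binary Chern cocycle*, arXiv:1908.04029.

[MP1] B. Martelli, C. Petronio, *3-manifolds having complexity at most 9*, arXiv:math/0005104.

[MP2] B. Martelli, C. Petronio, *Complexity of geometric three-manifolds*, arXiv:math/0303249.
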